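\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A Tait inequality for homomorphisms]{A Tait inequality for homomorphisms of alternating link groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K10, Secondary: 57K12, 20F65}
\keywords{Alternating link, thickened surface, welded link, epimorphism, crossing number, Dehn complex}

\begin{document}

\begin{abstract}
Let $D$ be an alternating link diagram on a closed oriented surface which is $4$-connected, for example a classical diagram with a simple $4$-connected Tait graph. Let $D'$ be any connected alternating diagram, on any closed oriented surface. We prove that if a non-abelian homomorphism from the group of $D'$ to the group of $D$ takes meridians to meridians, then $D'$ has at least as many crossings as $D$. In the case of equality, the homomorphism identifies the two Wirtinger presentations. As applications, we obtain the crossing number inequality of Kitano and Suzuki for meridional epimorphisms from alternating knots onto these knots, and a uniqueness theorem for minimal alternating diagrams of the corresponding welded links.
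\end{abstract}

\maketitle

\section{Introduction}

Reduced alternating diagrams of a link in $S^3$ have minimal crossing number \cite{Kauffman,Murasugi,Thistlethwaite}, and for a prime link any two are related by flypes \cite{MT}. The characterization of alternating links by spanning surfaces, due to Greene \cite{Greene} and Howie \cite{Howie}, led to geometric ways of comparing two such diagrams \cite{Greene,Kindred1}. Boden and Karimi \cite{BK1} carried the characterization over to thickened surfaces, and they proposed a geometric study of Tait's conjectures there. Versions of all three conjectures are now known in that setting \cite{BKS,Kindred2}.

Each of these theorems compares two diagrams of the same link. Here we compare two alternating diagrams that are related only by a homomorphism of their groups. The links may be different, the surfaces may have different genera, and the homomorphism need not come from a map of non-zero degree.

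Two problems lead to this setting. Kitano and Suzuki, who studied the order on knots defined by epimorphisms of their groups \cite{KS}, asked whether an epimorphism from the group of $K'$ onto that of $K$ forces $c(K')\geq c(K)$. This holds for prime knots with at most eleven crossings and meridional epimorphisms \cite{HKMS}, and it holds for pairs of two-bridge knots \cite{Suzuki}. Agol and Liu \cite{AL} proved that each $K'$ admits only finitely many targets $K$. The second problem, discussed in \cite{BK2}, is to decide what remains of Tait's conjectures for welded links. A welded equivalence preserves the group, but it can change the supporting surface, the link exterior and the Jones polynomial.

We address both problems for the following class of target diagrams.

\begin{definition}\label{def:4c}
A connected, cellularly embedded alternating diagram $D$ on a closed oriented surface $\Si$ is \emph{$4$-connected} if it has at least nine crossings and, for $k=1,2,3$, every simple closed curve which avoids the crossings and meets $D$ transversely in $2k$ points bounds a disk containing at most $k(k-1)/2$ crossings.
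\end{definition}

On the sphere, this holds whenever one Tait graph of $D$ is simple and $4$-connected. Indeed, the curve separates that graph along at most $k$ vertices, so one side contains no further vertex and hence at most $k(k-1)/2$ edges. The bipyramids over odd polygons with at least five sides give infinitely many knots of this kind. Large square weaves are examples on the torus.

Write $G(D)$ for the group given by the Wirtinger presentation of $D$, and $c(D)$ for the number of crossings. A homomorphism $G(D')\to G(D)$ is \emph{meridional} if it sends each Wirtinger generator to a conjugate of a Wirtinger generator or of its inverse. If $\Si=S^2$, let $D^\dagger$ be the diagram $D$ turned over. It represents the same link, so it gives a second Wirtinger presentation of $G(D)$.

\begin{theorem}\label{thm:main}
Let $D$ be a $4$-connected alternating diagram on $\Si$, and let $D'$ be a connected alternating diagram on any closed oriented surface. Suppose $\varphi\colon G(D')\to G(D)$ is meridional and has non-abelian image. Then $\varphi$ is onto and
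\[
c(D')\geq c(D).
\]
If equality holds, then $\varphi$ is an isomorphism. Up to conjugation and inversion of generators, it then carries the Wirtinger presentation of $D'$ to that of $D$, or possibly to that of $D^\dagger$ when $\Si=S^2$.
\end{theorem}

\begin{corollary}\label{cor:KS}
Let $K\subset S^3$ be a knot with a $4$-connected alternating diagram on $S^2$, and let $K'$ be any alternating knot. If there is a meridional epimorphism from the group of $K'$ onto that of $K$, then $c(K')\geq c(K)$. Equality holds only if $K'=K$ up to reversal and mirror image.
\end{corollary}

Recall that a diagram on a surface determines a Gauss diagram, hence a virtual link and a welded link.

\begin{corollary}\label{cor:welded}
Let $D$ be a $4$-connected alternating diagram. Any connected alternating diagram $D'$ of the same welded link has at least $c(D)$ crossings. If it has exactly $c(D)$, then its Gauss diagram is that of $D$, or possibly that of $D^\dagger$ when $\Si=S^2$. In particular, welded equivalent $4$-connected alternating diagrams have the same crossing number, writhe and genus, and they represent the same virtual link.
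\end{corollary}

Some restriction is needed in the last sentence, since Tait's writhe conjecture fails for alternating welded links in general \cite{BK2}. For classical links, however, we expect the inequality of Theorem~\ref{thm:main} to hold for every reduced prime target, and we have not proved this. Our hypothesis is a real restriction: it excludes bigons and flypes.

The proof rests on one observation. Every arc of an alternating diagram passes over a crossing, so every Wirtinger generator conjugates some generator to another. This property survives a homomorphism. We show that, in $G(D)$, the smallest sets of meridians with this property are the sets of Wirtinger generators (Theorem~\ref{thm:ravel}).

Several ingredients are borrowed. The orientation of the edges of $D$ is Crowell's \cite{Crowell}, and arguments with an extremal generator appear in \cite{BGW}. Locating an extreme point of a finite set by maximizing distance is Bowditch's idea \cite{Bowditch}, and the word \emph{ravel} is adapted from \cite{KR}. The non-positive curvature of the Dehn complex of a prime alternating link goes back to Weinbaum \cite{Weinbaum}; see also \cite{Wise}.

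\medskip\noindent
\textbf{Notations and Conventions.} Diagrams are oriented. We regard a diagram as a $4$-valent graph whose vertices are the crossings, and its faces are closed. A cellularly embedded alternating diagram has a checkerboard coloring, which we fix. Two faces are \emph{neighbors} if they share an edge.

\section{Four-connected diagrams}

In this section, $E$ is the lift of a $4$-connected alternating diagram $D$ to a connected covering of $\Si$. The covering may be trivial or infinite.

\begin{lemma}\label{lem:local}
The diagram $E$ has the following properties.
\begin{itemize}
\item[(a)] Two faces share at most one edge, and each face is an embedded polygon with at least three sides.
\item[(b)] Every $4$-cycle of the dual graph consists of the four faces at a crossing, and every $6$-cycle bounds a disk with at most three crossings.
\item[(c)] Two distinct faces have at most two common neighbors.
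\item[(d)] No two triangular faces are neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
First let $E=D$. A curve as in Definition~\ref{def:4c} cannot bound a disk with $j$ crossings when
\begin{equation}\label{eq:gap}
k(k-1)/2<j\leq 5.
\end{equation}
Otherwise its other side would be a disk with at most three crossings, and $c(D)\leq 8$.

Two distinct edges shared by the same two faces would give a curve with $k=1$ bounding no disk free of crossings. Monogons are excluded by \eqref{eq:gap}. If a face occupied opposite corners of a crossing, then the two edges at a third corner would have the same pair of faces, so they would coincide and bound a monogon. Thus faces are embedded. Bigons are now excluded by \eqref{eq:gap}, which proves (a).

A dual $4$-cycle crosses four distinct edges, so the disk supplied by Definition~\ref{def:4c} contains exactly one crossing. This gives (b). Suppose $f,f'$ have common neighbors $h_1,h_2,h_3$. Applying (b) to the two $4$-cycles through $h_1$, we find that the edges $h_1\cap f$ and $h_1\cap f'$ share both endpoints. Then $h_1$ is a bigon, and (c) follows. Two neighboring triangles are enclosed by a curve with $k=3$ and $j=4$, so \eqref{eq:gap} gives (d).

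The dual graph of $D$ is simple and bipartite. Hence a dual cycle of length at most six in a cover projects to a dual cycle, and the disk bounded by the latter lifts. Faces lift homeomorphically. Therefore (a), (b) and (d) pass to covers, and (c) follows as before.
\end{proof}

By (a), faces of opposite colors meet in one edge or not at all. By (a) and (c), distinct faces $f,h$ of the same color meet in at most one crossing. Moreover:
\begin{equation}\label{eq:common}
\parbox{0.8\textwidth}{if $f$ and $h$ meet at a crossing $x$, then every common neighbor meets each of them in an edge incident to $x$.}
\end{equation}

Direct each edge of $E$ from its undercrossing to its overcrossing. At every crossing, two opposite edges point out and the other two point in, so each face is bounded by a directed cycle. The heads of the outgoing edges at $x$ are the \emph{successors} of $x$. Everything below also holds with all directions reversed.

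Since $E$ is connected and every edge lies on a directed cycle, a non-empty set of crossings closed under successors contains all the crossings. We need a relative form of this fact.

\begin{lemma}\label{lem:closure}
Let $\Delta$ be a face of $E$, or the union of two neighboring faces. Let $U$ be a non-empty set of crossings outside $\Delta$ whose successors all lie in $U\cup\Delta$. Then $U$ consists of all the crossings outside $\Delta$, and $|U|\geq2$. All but at most one of the crossings of $\Delta$ are successors of elements of $U$.
\end{lemma}

\begin{proof}
The set $\Delta$ is an embedded disk. By \eqref{eq:common} and the remarks before it, any other face meeting $\Delta$ does so in a single crossing or a single edge. As there are no bigons, an edge with both ends in $\Delta$ lies in $\Delta$. Consecutive edges leaving $\Delta$ lie on a common face, and their outer ends are joined along that face outside $\Delta$. It follows that the crossings outside $\Delta$ span a connected graph.

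Suppose $U$ is a proper subset of this graph. Then some edge $\varepsilon$ joins a crossing $y\notin U\cup\Delta$ to a crossing $u\in U$, and it must point toward $u$. Let $h$ and $h'$ be the black and white faces containing $\varepsilon$. Following either boundary from $u$, we leave $U$ before or upon reaching $y$, and we can only do so by entering $\Delta$. Hence both faces meet $\Delta$.

They do not meet the same face of $\Delta$, for then \eqref{eq:common} would put an end of $\varepsilon$ in $\Delta$. So $\Delta=f\cup f'$, where $f$ is black, $f'$ is white, and $e=f\cap f'$ is an edge. There are two cases.

If $h$ meets $f'$ and $h'$ meets $f$, then these four faces form a dual $4$-cycle. By Lemma~\ref{lem:local}(b), the edges $e$ and $\varepsilon$ share an endpoint, a contradiction.

Otherwise $h$ meets $f$ at a crossing $x\notin f'$, and $h'$ meets $f'$ at a crossing $x'\notin f$. Consider the simple closed curve $\gamma$ passing in turn through
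\[
f,\ x,\ h,\ \varepsilon,\ h',\ x',\ f',\ e.
\]
Pushing $\gamma$ off $x$ and $x'$ to the left, or to the right, gives dual $6$-cycles $\gamma_L$ and $\gamma_R$. In particular, $\gamma$ separates. Each side contains one end of $e$ and one end of $\varepsilon$. Thus at least four crossings lie to the right of $\gamma_L$, so its left side is a disk with at most three crossings. The same reasoning applies to the right side of $\gamma_R$. Then $E$ has at most $3+3+2$ crossings, again a contradiction.

This proves the first assertion. At least six edges leave $\Delta$, so $|U|\geq2$. Finally, each crossing of $\Delta$ has an incoming edge outside $\Delta$, except for the tail of the common edge when $\Delta$ consists of two faces.
\end{proof}

\section{The Dehn complex}

Fix a $4$-connected alternating diagram $D$ of a link $L\subset\Si\times I$, and put $G=G(D)$. Let $M$ be the exterior of $L$ with $\Si\times\{1\}$ collapsed to a point. Then $\pi_1(M)=G$, and the Wirtinger generators are the usual loops based at that point \cite{KK}.

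We recall the checkerboard decomposition; see \cite{Menasco,AR} for $S^2$ and \cite{HP} for general $\Si$. The black and white surfaces meet along the crossing arcs and cut $M$ into two \emph{chambers}. The upper chamber is a cone on $\Si$ and the lower one is a copy of $\Si\times I$, each with truncated ideal vertices. Each chamber carries a copy of the graph $D$. Its faces are the regions of $D$, and its edges are copies of crossing arcs. Four such edges are identified to each crossing arc.

An ideal vertex of the upper chamber corresponds to an arc of $D$, and so to the unique crossing $x$ which that arc passes over. The two copies of the crossing arc at $x$ are the outgoing edges there. The lower chamber is described in the same way with over and under exchanged, so we reverse the directions on its graph.

Lift this decomposition to the universal cover $\widetilde M$. Let $X$ be the dual square complex. It has a vertex for each chamber, an edge for each face, and a square for each crossing arc. Its edges are colored black or white, and $G$ preserves the colors. The chamber $v$ carries a diagram $D_v$ on a connected cover $\Si_v$ of $\Si$, and the link of $v$ in $X$ is the dual graph of $D_v$.

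A \emph{cusp} is a component of the preimage in $\widetilde M$ of a boundary torus of a neighborhood of $L$. Each cusp $a$ has a positively oriented meridian $\mu_a\in G$, and $\mu_{ga}=g\mu_ag^{-1}$.

\begin{proposition}\label{prop:X}
The complex $X$ is CAT(0), and the following hold.
\begin{itemize}
\item[(i)] Each cusp determines a convex subcomplex of $X$ isomorphic to the square tiling of the plane, which we denote by the same letter. The cusps through $v$ correspond bijectively to the crossings of $D_v$. Each square lies in exactly two cusps, the ends of its crossing arc.
\item[(ii)] The element $\mu_a$ acts on $a=\ZZ^2$ as translation by $(1,1)$. For $v\in a$, the squares with diagonals $\{v,\mu_a^{\pm1}v\}$ correspond to the outgoing edges of $D_v$ at $a$.
\item[(iii)] If $D_v$ is finite, then it has $c(D)$ crossings. The meridians of the cusps through $v$ are then, up to simultaneous conjugation, the Wirtinger generators of $D$, or of $D^\dagger$ if $v$ is a lower chamber. The latter occurs only when $\Si=S^2$.
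\end{itemize}
\end{proposition}

\begin{proof}
Up to homotopy, $X$ is obtained from $\widetilde M$ by coning off the lower chambers, so it is simply connected. Its links are simple bipartite graphs by Lemma~\ref{lem:local}(a). Gromov's link condition \cite[II.5]{BH} shows that $X$ is CAT(0).

A cusp is tiled by the squares truncating the ideal vertices, with four at each corner. The dual tiling maps to $X$, taking each link to an embedded $4$-cycle. Such a cycle has no diagonal, because links are bipartite. The map is therefore a local isometry, hence an embedding of a plane with convex image \cite[II.4.14]{BH}. This gives (i).

At an overcrossing, a meridian starting from the end of the crossing arc runs once through the upper chamber. It crosses the truncation square diagonally, from one copy of that crossing arc to the other. The same holds for an undercrossing and the lower chamber. This gives (ii).

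The upper chamber is simply connected and lifts homeomorphically, as does the lower chamber when $\Si=S^2$. To finish (iii), we show that $\Si_v$ is simply connected for every lower chamber $v$. Let $X_v$ be obtained from $X$ by replacing a small ball about $v$ with $\Si_v$, attached along the link. Up to homotopy, this is $\widetilde M$ with the other lower chambers coned off, so it is simply connected. Geodesics toward $v$ retract the complement of the ball onto the link. Hence $X_v$ retracts onto $\Si_v$, as required.
\end{proof}

We call the hyperplanes of $X$ \emph{walls}. Each wall has a color, and distinct walls of the same color are disjoint. A wall is \emph{adjacent} to $v$ if it is dual to an edge at $v$. We identify such a wall with the corresponding face of $D_v$. Let $d$ denote distance in the $1$-skeleton. We use the following standard facts about CAT(0) square complexes; see \cite{Sageev,HW}.

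\begin{itemize}
\item[(C1)] The distance between two vertices is the number of walls separating them, and any three vertices have a median.
\item[(C2)] A convex subcomplex $A$ has a nearest-point projection $\pi_A$ on vertices. A wall separates $o$ from $\pi_A(o)$ exactly when it separates $o$ from $A$. If $B$ is convex, then $\pi_A(B)$ is convex, and the walls crossing it are those crossing both $A$ and $B$.
\item[(C3)] Two walls cross exactly when all four intersections of their half-spaces are non-empty. They then cross in a single square. If both are adjacent to $v$, that square contains $v$.
\item[(C4)] The vertices adjacent to a wall on one given side span a convex subcomplex. Each of its edges lies in a square crossed by the wall.
\end{itemize}

In particular, if a black wall and a white wall both cross a cusp, then they cross each other, and their common square lies in that cusp. The convex subcomplexes of a cusp are products of intervals.

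\begin{lemma}\label{lem:standard}
Let $a\neq b$ be cusps.
\begin{itemize}
\item[(a)] No non-zero power of $\mu_a$ preserves $b$. In particular, $\mu_b\neq\mu_a^{\pm1}$.
\item[(b)] If a vertex $v$ lies in both $\pi_a(b)$ and $\pi_a(\mu_ab)$, then $b$ and $\mu_ab$ pass through $v$ and are the two successors of $a$ in $D_v$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\mu_a^nb=b$ with $n\neq0$, then $\pi_a(b)$ is invariant under $(n,n)$, so it is all of $a$. Then $b$ contains every square of $a$. At a vertex $v\in a$, this makes two crossings of $D_v$ share all four edges, contrary to Lemma~\ref{lem:local}(a).

For (b), the set $\pi_a(\mu_ab)=\mu_a\pi_a(b)$ contains $v$ and $\mu_av$. Both walls of the square with this diagonal cross $\mu_ab$, so the square lies in $\mu_ab$. Translating, the square with diagonal $\{\mu_a^{-1}v,v\}$ lies in $b$. Now apply Proposition~\ref{prop:X}.
\end{proof}

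\begin{lemma}\label{lem:two}
If a cusp $b$ is crossed by two distinct walls of the same color which are both adjacent to $v$, then $v\in b$.
\end{lemma}

\begin{proof}
No other wall of that color separates the two, so they are consecutive in the plane $b$. Let $\ell$ be the line of edges of $b$ between them. Let $Y$ be spanned by the vertices adjacent to both walls, on the same side of each as $v$. By (C4), it is connected, and it contains $\ell$ and $v$.

If $v\notin\ell$, then an edge of $Y$ leaves $\ell$ at some vertex $u$. The three edges of $Y$ so obtained at $u$ give three common neighbors of two faces of $D_u$. This contradicts Lemma~\ref{lem:local}(c).
\end{proof}

\section{Ravels of meridians}

We now prove the key estimate. It says that one of $b$ and $\mu_ab$ is farther from a given vertex than $a$ is, unless the three cusps express a Wirtinger relation in the nearest chamber.

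\begin{proposition}\label{prop:key}
Let $o$ be a vertex, let $a\neq b$ be cusps, and put $b'=\mu_ab$ and $v=\pi_a(o)$. Suppose that
\[
d(o,b)\leq d(o,a)\qquad\text{and}\qquad d(o,b')\leq d(o,a).
\]
Then $b$ and $b'$ pass through $v$ and are the successors of $a$ in $D_v$.
\end{proposition}

\begin{proof}
Write $\mu=\mu_a$, and choose coordinates on $a$ with $v=(0,0)$ and $\mu v=(1,1)$. For half-integers $i,j$, let $\beta_i$ be the black wall through $x=i$ and $\eta_j$ the white wall through $y=j$.

Call a wall \emph{descending} if it is adjacent to $v$ and separates $v$ from $o$. A descending wall does not cross $a$, by (C2), and any two descending walls cross, by (C3). For a wall not crossing $a$, the word \emph{beyond} refers to the side not containing $a$.

\medskip\noindent
\textbf{Claim:} Let $e\in\{b,b'\}$. Suppose a wall $\zeta$ crosses $a$, is adjacent to $v$, and separates $v$ from $e$. Then $e$ has a vertex beyond a descending wall which crosses $\zeta$.

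\medskip\noindent
\textit{Proof of the Claim.} The wall $\zeta$ does not separate $o$ from $v$. It therefore separates $o$ from $e$, but not from $a$. Since $d(o,e)\leq d(o,a)$, some wall separates $o$ from $a$ but not from $e$. Choose $z\in e$ on the same side of that wall as $o$. The median of $v,o,z$ differs from $v$. Let $\omega$ be the first wall crossed by a geodesic from $v$ to this median. It is descending, and $z$ is beyond it. The vertices $v$, $o$, $z$ and the neighbor of $v$ across $\zeta$ occupy all four intersections of half-spaces. So $\omega$ crosses $\zeta$, and the claim is proved.

\medskip
Note also that a vertex beyond a black descending wall is on the same side as $v$ of every $\beta_i$. Its projection to $a$ thus has first coordinate $0$. The corresponding statement holds for white walls and the second coordinate.

By Lemma~\ref{lem:standard}(b), it is enough to show that $v$ belongs to both $\pi_a(b)$ and $\pi_a(b')$. Suppose not. We may exchange the colors, and we may exchange $b$ and $b'$ while inverting $\mu$. So we can assume
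\[
\pi_a(b')=P\times Q,\qquad \pi_a(b)=(P-1)\times(Q-1),\qquad 0\notin Q,
\]
where $P$ and $Q$ are intervals.

One of the walls $\eta_{\pm1/2}$ separates $v$ from $b'$. By the claim, it is crossed by a black descending wall $\omega_1$, and $b'$ has a vertex beyond $\omega_1$. Hence $0\in P$. If also $1\in P$, then both $\beta_{1/2}$ and $\omega_1$ cross $b'$, and Lemma~\ref{lem:two} gives $v\in b'$. This is impossible, so $\max P=0$.

It follows that $\beta_{-1/2}$ separates $v$ from $b$. By the claim, it is crossed by a white descending wall $\omega_2$, and $b$ has a vertex beyond $\omega_2$. Hence $0\in Q-1$. Thus $\min Q=1$, and the white wall in the previous paragraph is $\eta_{1/2}$.

We will find two neighboring triangles in $D_u$, where $u=(0,1)$. By (C3), the wall $\omega_1$ is adjacent to $u$. The wall $\omega_3=\mu\omega_2$ is adjacent to $(1,1)$ and crosses $\beta_{1/2}$, so it too is adjacent to $u$. The cusp $b'$ has vertices beyond each of $\omega_1$ and $\omega_3$. If these walls were disjoint, the half-spaces beyond them would be disjoint, and both walls would cross $b'$. But they have opposite colors, so they would then cross each other. Thus $\omega_1$ crosses $\omega_3$. By Lemma~\ref{lem:local}(b), the faces
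\[
\omega_1,\quad \eta_{1/2},\quad \beta_{1/2},\quad \omega_3
\]
surround a crossing $n$ of $D_u$.

Likewise, the faces $\omega_1,\eta_{1/2},\beta_{-1/2},\omega_2$ surround a crossing of $D_v$. Let $m$ be its cusp. Then $m$ contains the edge from $v$ to $u$, and its black faces in $D_u$ are $\omega_1$ and $\beta_{-1/2}$. The cusp $\mu m$ contains the edge from $(1,1)$ to $u$, and its white faces in $D_u$ are $\omega_3$ and $\eta_{3/2}$.

We have found three corners of each of two faces of $D_u$. The table lists the two neighbors of the face at each corner.
\[
\begin{array}{c|ccc}
\text{face}&\text{at }a&\text{at }m\text{, resp. }\mu m&\text{at }n\\ \hline
\eta_{1/2}&\beta_{1/2},\ \beta_{-1/2}&\beta_{-1/2},\ \omega_1&\omega_1,\ \beta_{1/2}\\
\beta_{1/2}&\eta_{1/2},\ \eta_{3/2}&\eta_{3/2},\ \omega_3&\omega_3,\ \eta_{1/2}
\end{array}
\]
Two faces share at most one edge, so $\eta_{1/2}$ and $\beta_{1/2}$ are triangles. They are neighbors, contrary to Lemma~\ref{lem:local}(d).
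\end{proof}

\begin{definition}
A \emph{ravel} is a finite non-empty set $R$ of cusps such that, for each $a\in R$, there is a cusp $b\neq a$ with $b\in R$ and $\mu_ab\in R$.
\end{definition}

By Lemma~\ref{lem:standard}(a), cusps can be identified with their meridians. So this notion depends only on $G$ and its set of meridians. Let $R_v$ be the set of cusps through a vertex $v$. When $R_v$ is finite, it is a ravel with $c(D)$ elements.

\begin{theorem}\label{thm:ravel}
For every ravel $R$, there is a vertex $v$ such that $R_v$ is finite and $R$ contains all but at most one element of $R_v$. Moreover $|R|\geq c(D)$, with equality only if $R=R_v$.
\end{theorem}

\begin{proof}
We show that every vertex $o$ satisfies one of the following.
\begin{itemize}
\item[(1)] $R=R_o$.
\item[(2)] For some vertex $v$, the ravel $R$ contains all but at most one element of $R_v$, and at least two cusps of $R$ do not pass through $o$.
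\end{itemize}

Suppose first that $R\subset R_o$. By Lemma~\ref{lem:standard}(b), the set $R$ is closed under successors in $D_o$. So (1) holds.

Otherwise choose $a\in R$ with $d(o,a)$ maximal, and let $v=\pi_a(o)\neq o$. The descending walls at $v$ cross pairwise. Hence there are one or two of them, and the union $\Delta$ of the corresponding faces of $D_v$ is as in Lemma~\ref{lem:closure}.

Let $U$ be the set of crossings of $D_v$ outside $\Delta$ whose cusps belong to $R$. It contains $a$. A cusp in $U$ contains no edge at $v$ leading closer to $o$, so $v$ is its nearest vertex to $o$. Every cusp in $U$ is therefore at maximal distance from $o$ among the cusps of $R$. By Proposition~\ref{prop:key}, its two successors belong to $R$, and so they lie in $U\cup\Delta$. Lemma~\ref{lem:closure} now gives (2).

In either case, $R$ contains all but at most one element of some $R_v$. This set is then finite, and $|R_v|=c(D)$ by Proposition~\ref{prop:X}(iii). Now apply the alternative again with $o=v$. Either $R=R_v$, or $R$ has at least two elements outside $R_v$. In the second case, $|R|\geq (c(D)-1)+2$.
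\end{proof}

\section{Epilogue}

It remains to deduce the results stated in the introduction, after which we indicate what is left open.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each Wirtinger generator $x$ of $D'$ satisfies $\varphi(x)=\mu_a^{\pm1}$ for a unique cusp $a$, which we call the \emph{label} of $x$. At a crossing whose over-arc has label $a$, the Wirtinger relation shows that the under-arcs have labels $b$ and $\mu_ab$, in some order.

Let $R$ be the set of labels. It has at least two elements, because the image of $\varphi$ is non-abelian. Since $D'$ is connected and alternating, its arcs correspond bijectively to the crossings they pass over. The successors of a crossing then correspond to its under-arcs. The directed graph $D'$ is connected and has two incoming and two outgoing edges at each vertex, so it is strongly connected. Consequently, for every $a\in R$, some crossing labelled $a$ has a successor with a different label. Thus $R$ is a ravel, and Theorem~\ref{thm:ravel} gives
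\[
c(D')\geq |R|\geq c(D).
\]

The meridians of the set $R_v$ in Theorem~\ref{thm:ravel} generate $G$. If one cusp $m\in R_v$ is missing from $R$, choose a crossing having $m$ as a successor. That crossing and its other successor both differ from $m$, by Lemmas~\ref{lem:local}(a) and \ref{lem:standard}(a). The Wirtinger relation there expresses $\mu_m$ through meridians of $R$. Hence $\varphi$ is onto.

Now suppose $c(D')=c(D)$. Then $R=R_v$, and distinct arcs have distinct labels. So $\varphi$ matches the generators of $D'$ with the meridians of $R_v$, up to inversion. By Lemma~\ref{lem:standard}(b), the under-arcs at the crossing labelled $a$ are labelled by the two successors of $a$ in $D_v$. By Lemma~\ref{lem:standard}(a), only one power of $\mu_a$ carries the first successor to the second. Hence the relation at this crossing of $D'$ is carried to the relation at $a$. The presentations agree, and $\varphi$ is an isomorphism.
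\end{proof}

The equality case can be read on Gauss diagrams. Replace $D$ by $D^\dagger$ if necessary. The matching of arcs preserves which pairs of arcs end at which crossings. It therefore gives a homeomorphism of the circles of the two Gauss diagrams which preserves the arrows.

On the $i$-th component, let $\rho_i=\pm1$ record whether this homeomorphism preserves orientation. Let $\delta_i=\pm1$ be the exponent in $\varphi(x)=\mu_a^{\pm1}$, which is constant along the component. Consider a crossing where component $i$ passes over component $j$, with sign $s'$ in $D'$ and sign $s$ in $D$. Comparing the exponents in the two relations gives
\begin{equation}\label{eq:sign}
s'=\delta_i\,\rho_j\,s.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
Choose an alternating diagram $D'$ of $K'$ with $c(K')$ crossings \cite{Kauffman,Murasugi,Thistlethwaite}. The group $G(D)$ is non-abelian by Lemma~\ref{lem:standard}(a). So Theorem~\ref{thm:main} gives $c(K')\geq c(D)\geq c(K)$. If equality holds, then \eqref{eq:sign} shows that the Gauss diagrams agree up to reversal and a simultaneous change of all signs. The latter operation is a reflection of the projection sphere.
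\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:welded}]
A welded equivalence induces an isomorphism $\varphi$ which takes each oriented meridian--longitude pair to a conjugate of the corresponding pair. Theorem~\ref{thm:main} gives the inequality.

Suppose equality holds. Abelianizing shows that every $\delta_i=1$. Let $x$ be an arc on the $j$-th component of $D'$, with label $a$. A meridian determines its cusp, so $\varphi$ takes the longitude at $x$ to the longitude $\lambda_a$ of $a$. On the other hand, up to a power of the meridian, a longitude is the product of the conjugating elements read along its component. The matching of presentations therefore takes it to $\lambda_a^{\rho_j}\mu_a^k$ for some $k$. By Proposition~\ref{prop:X}(i), the elements $\mu_a$ and $\lambda_a$ generate a copy of $\ZZ^2$. Hence $\rho_j=1$. By \eqref{eq:sign}, the oriented signed Gauss diagrams agree.

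If both diagrams are $4$-connected, the inequality applies in both directions. The last assertion follows, since a Gauss diagram determines its cellular embedding.
\end{proof}

The hypothesis on $D$ enters at three points: Lemma~\ref{lem:closure}, Lemma~\ref{lem:two}, and the last step of Proposition~\ref{prop:key}. For a general prime alternating link, a diagram obtained by a flype also gives a ravel, and its cusps need not pass through one vertex of $X$. We conjecture that the least size of a ravel is still the crossing number for every prime alternating knot. This would extend the inequality of Corollary~\ref{cor:KS} to all prime alternating targets.

Ravels can be defined in any knot group, and the proof of Theorem~\ref{thm:main} shows that every non-abelian meridional quotient of an alternating knot group contains one. We do not know whether a prime knot whose group contains a ravel must be alternating. If it must, then alternating knots have a group-theoretic characterization which passes to prime meridional quotients.

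\end{document}
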